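\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\carr}{\mathtt{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Completions and mutations of dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
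\begin{abstract}
Consistent dimer models describe the noncommutative crepant resolutions of a toric Gorenstein threefold that are built from modules of rank one. We prove that every sum of rank one reflexive modules with a Cohen-Macaulay endomorphism ring can be completed to such a resolution, so that maximality is itself a consistency condition. We also prove that any two completions are connected by dimer mutations that leave the given modules untouched.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be the coordinate ring of a 3-dimensional toric Gorenstein singularity, given by a lattice polygon $P$. A reflexive $R$-module $T$ is called \emph{modifying} if $\End_R(T)$ is Cohen-Macaulay. If $T\neq 0$ and this algebra also has finite global dimension, it is a noncommutative crepant resolution (NCCR) in the sense of Van den Bergh \cite{VdB}. We call $T$, and its endomorphism ring, \emph{toric} if $T$ is a direct sum of pairwise non-isomorphic modules of rank one.

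Toric NCCRs are the Jacobi algebras of consistent dimer models on a torus \cite{Bqp,Br}, and by Bocklandt's theorem \cite{Bcons} it does not matter which of the usual notions of consistency one takes. Gulotta \cite{Gu} and Ishii and Ueda \cite{IU} constructed a consistent dimer model for every polygon. These results tell us how to recognize a toric NCCR and how to produce one. They do not say which modules, or which combinations of modules, can occur in it.

The general theory of Iyama and Wemyss \cite{IW} completes a modifying module to an NCCR, but the summands it adds may have any rank, and then there is no dimer model. If one only adds modules of rank one, as in the search algorithm of \cite{Bgen}, it is conceivable that one gets stuck before reaching an NCCR. In dimension four this does happen: \v{S}penko and Van den Bergh \cite{SV} found a toric Gorenstein singularity without any toric NCCR.

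We will show that in dimension three there are no dead ends. For every lattice polygon we prove the following.
\begin{itemize}
\item[A.] Every toric modifying module is a direct summand of a module that gives a toric NCCR. Hence all maximal toric modifying modules have exactly $2\Area(P)$ summands, and each of them comes from a consistent dimer model.
\item[B.] Any two toric NCCRs containing a given toric modifying module $N$ are connected by mutations at 4-valent vertices of the dimer model, none of which belongs to $N$.
\end{itemize}

To our knowledge A is new, and so is B for general $N$. The case $N=0$ of B has a history. It was proved for quotients of the conifold in \cite{Bgen} and for reflexive polygons by Nakajima \cite{Na}. For bipartite graphs up to isomorphism it is the move-equivalence theorem of Goncharov and Kenyon \cite{GK} (see also \cite{GG}), and twists by divisor classes were realized through moves by George and Inchiostro \cite{GI}. We therefore claim only a new proof in that case.

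Statements A and B are the analogues for the torus of two theorems about the disk. The first is the purity conjecture of Leclerc and Zelevinsky \cite{LZ}, proved in \cite{DKK} and \cite{OPS}. The second is the connectivity theorem of Oh and Speyer \cite{OS}. We use both, together with the plabic tilings of Oh, Postnikov and Speyer. The obstacle in going from the disk to the torus is that every change made in the universal cover has to be repeated periodically, and the copies might conflict. We remove it in two steps. Convexity of $P$ implies that a small configuration never conflicts with its own translates (lemma \ref{small}). Then, instead of making a whole sequence of moves periodic, we only record which tile covers one fixed point of the plane (theorem \ref{connected}).

Two larger problems are not solved here. We do not prove that NCCRs with summands of higher rank can be mutated to dimer models; for cones over del Pezzo surfaces, connectivity of all NCCRs is the subject of \cite{NV}. Nor do we prove Van den Bergh's conjecture \cite[Conjecture 3.7]{ICM} that toric Gorenstein singularities have NCCRs in all dimensions.

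Section 2 collects the results we quote. In section 3 we translate toric modifying modules into periodic collections of lattice points, and in section 4 we draw these collections in the plane. The next two sections identify maximal collections with tilings and tilings with NCCRs, which gives A. Section 7 proves B, and section 8 lists the resulting equivalences.

\section{Preliminaries}

\subsection{Dimer models}
We use the conventions of \cite{Bcons}. A \emph{dimer model} $\cQ$ on a torus is a quiver that cuts the torus into polygons, each bounded by an oriented cycle of length at least $3$. Every arrow $a$ then lies in one anticlockwise cycle $p^+a$ and one clockwise cycle $p^-a$. The \emph{Jacobi algebra} $A_\cQ$ is the path algebra modulo the relations $p^+=p^-$.

A \emph{consistent $\carr$-charge} gives each arrow a positive degree $\carr_a$, in such a way that each of these cycles has degree $2$ and for each vertex $v$
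\[
\sum_{h(a)=v}(1-\carr_a)+\sum_{t(a)=v}(1-\carr_a)=2.
\]
We call $\cQ$ \emph{consistent} if it admits such a charge.

\begin{theorem}[Bocklandt \cite{Bcons}, Davison \cite{Da}]\label{cons}
If a dimer model on a torus has a consistent $\carr$-charge, then $A_\cQ$ has global dimension $3$. Two paths are equal in $A_\cQ$ if and only if they are homotopic and have the same $\carr$-degree.
\end{theorem}

The center of such a Jacobi algebra is the toric Gorenstein ring of a lattice polygon, and the number of vertices of $\cQ$ is twice the area of that polygon \cite{Gu,IU}. This fact is only needed to count summands.

\subsection{Toric singularities}
Let $v_i$, $i\in\Z/n$, be the corners of a convex lattice polygon $P\subset\R^2$ in cyclic order. Lattice points in the interior of a side are not included. Write $e_i$ for the standard basis of $\Z^n$ and put
\begin{align*}
\Lambda&=\{u\in\Z^n \mid \textstyle\sum_i u_i=0\},\\
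L&=\{(\phi(v_i-v_{i-1}))_i \mid \phi\in\Hom(\Z^2,\Z)\}\subset\Lambda .
\end{align*}
The group $L$ has rank $2$. Let $\partial:\Z^n\to\Lambda$ be the surjection $(\partial\alpha)_i=\alpha_i-\alpha_{i-1}$. For integers $i<j<i+n$ we write $[i,j)$ for the cyclic interval $\{i,\dots,j-1\}\subset\Z/n$. Its indicator vector satisfies
\[
\partial\one_{[i,j)}=e_i-e_j .
\]

For $u\in\Lambda$ let $T_u\subset\C[x_1,\dots,x_n]$ be the span of the monomials $x^\alpha$ with $\partial\alpha\in u+L$. The condition $\partial\alpha\in L$ says that $\alpha$ lists the values at the corners of an integral affine function. So $R:=T_0$ is the toric Gorenstein ring of $P$, and the $T_u$ are the graded pieces of its Cox ring \cite{Cox}. Every reflexive module of rank one is isomorphic to some $T_u$, we have $T_u\cong T_v$ if and only if $u-v\in L$, and multiplication gives
\[
\Hom_R(T_u,T_v)=T_{v-u}.
\]

A modifying module $T$ is \emph{maximal modifying} if every reflexive $X$ for which $T\oplus X$ is modifying lies in $\add T$. A module that gives an NCCR is maximal modifying \cite[Proposition 4.5]{IW}.

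\subsection{Weakly separated sets}
Let $E$ be a finite set of at least three points on the unit circle in $\C$, with its cyclic order, and let $0<r<|E|$. Two $r$-element subsets $I,J\subset E$ are \emph{weakly separated} if there are no $a,b,c,d$ in cyclic order with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. The \emph{position} of $I$ is the sum of its elements in $\C$.

Let $\cC$ be a family of pairwise weakly separated $r$-element sets. A \emph{white clique} consists of all members of $\cC$ that contain a given $(r-1)$-element set. A \emph{black clique} consists of all members that lie in a given $(r+1)$-element set. For a clique with at least three members, the convex hull of their positions is called a \emph{tile}.

\begin{theorem}[Oh, Postnikov, Speyer]\label{ops}
Let $\cC$ be a weakly separated family of $r$-element subsets of $E$.
\begin{enumerate}
\item The tiles of different cliques have disjoint interiors.
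\item If $\cC$ is maximal under inclusion, its tiles cover the convex hull of the positions of all $r$-element subsets.
\item Suppose $\cC$ is maximal and contains $Kac$, $Kab$, $Kbc$, $Kcd$ and $Kda$, where $a,b,c,d\notin K$ are in cyclic order and $Kac$ stands for $K\cup\{a,c\}$. Replacing $Kac$ by $Kbd$ gives another maximal weakly separated family. This is called a square move.
\item Any two maximal families are connected by a sequence of square moves that never removes one of their common members.
\end{enumerate}
\end{theorem}
The first three parts are in \cite[sections 3, 9 and 11]{OPS}. The polygon in (2) is described there through its corners, which are the positions of the cyclic intervals. The last part is the main theorem of \cite{OS}.

\section{Periodic collections}

\begin{definition}
A vector $\delta\in\R^n$ is \emph{alternating} if there are $a,b,c,d$ in cyclic order with $\delta_a,\delta_c>0$ and $\delta_b,\delta_d<0$. Two points $u,v\in\Lambda$ are \emph{separated} if $u-v$ is not alternating. A \emph{collection} is a set $\cS\subset\Lambda$ of pairwise separated points. It is \emph{periodic} if $\cS+L=\cS$.
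\end{definition}

For $\alpha\in\Z^n$, the vector $\partial\alpha$ is alternating if and only if some set $\{i\mid\alpha_i\ge t\}$ has more than one component in the cycle $\Z/n$. Indeed, two components give two ascents that alternate with two descents. Conversely, such ascents and descents give two different intervals on which $\alpha$ has a local maximum, and we can take for $t$ the smaller of these two maxima.

\begin{lemma}\label{cm}
$T_u$ is Cohen-Macaulay if and only if no element of $u+L$ is alternating.
\end{lemma}
\begin{proof}
The module $T_u$ is graded and reflexive, so it is Cohen-Macaulay if and only if its second local cohomology at the origin vanishes. Local cohomology is computed by the complex of localizations along faces \cite[section 6.2]{BH}. Its terms in degrees $1$ and $2$ are indexed by the sides and the corners of $P$, and its term in degree $3$ is the restriction to the torus.

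Consider a multidegree $\alpha\in\Z^n$ with $\partial\alpha\in u+L$. A corner $v_i$ contributes a copy of $\C$ if $\alpha_i\ge0$, a side contributes if both its corners do, and the torus always contributes. So in multidegree $\alpha$ the second local cohomology is the reduced homology $\tilde H_0$ of the subgraph of the cycle spanned by $\{i\mid\alpha_i\ge0\}$. Adding a constant to $\alpha$ does not change $\partial\alpha$, so the lemma follows from the preceding observation.
\end{proof}

For a periodic collection $\cS$ we write $T_\cS=\bigoplus_{u\in\cS/L}T_u$. We will see in lemma \ref{lip} that this sum is finite. By lemma \ref{cm}, the assignment $\cS\mapsto T_\cS$ is then a bijection between periodic collections and isomorphism classes of toric modifying modules.

\begin{remark}
Criteria like lemma \ref{cm} are well known, see for example \cite{Bgen}. The link between weak separation and the vanishing of extensions of rank one modules was found by Jensen, King and Su \cite{JKS} for Grassmannian cluster categories.
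\end{remark}

The next lemma is what allows us to make local constructions periodic.

\begin{lemma}\label{small}
Let $\cN$ be a periodic collection and let $F\subset\Lambda$ be such that $\cN\cup F$ is a collection. If the difference of any two points of $F$ has all its entries in $\{-1,0,1\}$, then $\cN\cup(F+L)$ is a periodic collection. In particular this holds if $F$ is a single point.
\end{lemma}
\begin{proof}
Since $\cN$ is periodic, all translates of $F$ are separated from $\cN$. It remains to show that $\ell+\delta$ is not alternating for $0\neq\ell\in L$ and $\delta\in\{-1,0,1\}^n$.

Write $\ell_i=\phi(v_i-v_{i-1})$. As $P$ is convex, $\phi$ strictly increases along one chain of sides and strictly decreases along another. At each of the two places where these chains meet, they are divided by at most one side, on which $\phi$ is constant. The entries of $\ell$ are integers, so $\ell+\delta$ is nonnegative on the first chain and nonpositive on the second. Whatever the signs of the remaining entries, the cycle splits into an interval where $\ell+\delta\ge0$ and an interval where $\ell+\delta\le0$.
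\end{proof}

Let $\omega_1,\dots,\omega_n$ be the $n$th roots of unity in anticlockwise order. The \emph{position} of $u\in\R^n$ is
\[
\pos(u)=\sum_iu_i\omega_i\in\C .
\]

\begin{lemma}\label{lip}
There is a constant $\gamma>0$ such that $|\pos(\delta)|\ge\gamma\sum_i|\delta_i|$ for every non-alternating $\delta\in\R^n$ with $\sum_i\delta_i=0$. Consequently $\pos$ is injective with locally finite image on every collection, $\pos(L)$ is a lattice in $\C$, and the number of $L$-orbits in a periodic collection is bounded in terms of $P$.
\end{lemma}
\begin{proof}
Let $\delta\ne0$. Its positive and its negative entries lie in complementary cyclic intervals. Hence $\pos(\delta)=\frac12(q^+-q^-)\sum_i|\delta_i|$, where $q^+$ and $q^-$ lie in the convex hulls of two complementary arcs of roots of unity. These hulls are disjoint and there are finitely many such pairs, which gives $\gamma$.

So different points of a collection have positions at distance at least $2\gamma$. By lemma \ref{small} this applies to $L$, and therefore $\pos(L)$ is discrete of rank $2$. A fundamental domain for it has room for a bounded number of points at mutual distance at least $2\gamma$.
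\end{proof}

In particular every periodic collection $\cN$ lies in one that is maximal among periodic collections. We call these maximal ones the \emph{completions} of $\cN$.

\begin{example}
For the conifold $P$ is the unit square, and $L$ is spanned by $(1,0,-1,0)$ and $(0,1,0,-1)$. The function $u_1+u_3$ identifies $\Lambda/L$ with $\Z$. The maximal periodic collections are the sets $\{u\mid u_1+u_3\in\{t,t+1\}\}$, so every single orbit has two completions.
\end{example}

\section{Tiles}

\begin{definition}
Let $\cS$ be a collection. For $k\in\Z^n$ with $\sum_ik_i=-1$, the \emph{white clique} with center $k$ consists of the points of $\cS$ of the form $k+e_i$. For $k\in\Z^n$ with $\sum_ik_i=1$, the \emph{black clique} with center $k$ consists of the points of the form $k-e_i$. If a clique has at least three points, the convex hull of their positions is a \emph{tile} of $\cS$, and these points are its \emph{vertices}.
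\end{definition}

A tile is inscribed in the circle of radius $1$ around $\pos(k)$. So it has diameter at most $2$, and by lemma \ref{lip} the tiles of a collection form a locally finite family.

\begin{lemma}\label{inside}
Suppose $u\in\Lambda$ is separated from all vertices of a tile and $\pos(u)$ lies in that tile. Then $u$ is one of its vertices.
\end{lemma}
\begin{proof}
After changing all signs we may assume that the tile is white, with vertices $k+e_i$ for $i\in I$. Put $y=u-k$, so that $\sum_iy_i=1$ and no $y-e_i$ with $i\in I$ is alternating. By assumption $\pos(y)=\pos(t)$ for a convex combination $t$ of these $e_i$. If $y-t$ is not alternating, then $y=t$ by lemma \ref{lip}, and as $y$ is integral we are done.

Suppose instead that $y-t$ is positive at $a,c$ and negative at $b,d$, with $a,b,c,d$ in cyclic order. Then $y_a,y_c\ge1$ and $y_b,y_d\le0$. Moreover $y_b=0$ forces $b\in I$, and likewise for $d$. Since $y_a+y_c>1$, the vector $y$ has a negative entry. It lies on one of the two arcs between $a$ and $c$. We may assume that this is the arc of $b$, and after moving $b$, that $y_b<0$.

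If $y_d=0$, then $d\in I$ and $y-e_d$ is alternating, which is impossible. So $y_d<0$, and the positive entries of $y$ add up to at least $3$. On one of the two arcs between $b$ and $d$, say that of $c$, they add up to at least $2$. Then $y-e_i$ is alternating unless $i=a$ and $y_a=1$. This contradicts $|I|\ge3$.
\end{proof}

To apply theorem \ref{ops} we encode bounded vectors by sets. Fix an integer $B>0$. Let $E$ consist of $n$ \emph{blocks} of $2B$ points each, where the $i$th block lies on the unit circle very close to $\omega_i$. For $u\in\Z^n$ with all $|u_i|\le B$, let $\iota(u)\subset E$ consist of the first $B+u_i$ points of block $i$, for all $i$. For $I\subset E$ let $\kappa(I)\in\Z^n$ be the vector whose $i$th entry is the number of points of $I$ in block $i$, minus $B$. Then $\kappa\iota(u)=u$, and $\Lambda$ corresponds to sets of size $r=nB$. For a collection $\cS$ we write $\cS_B$ for the set of its points with all $|u_i|\le B$.

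These maps have the following properties.
\begin{itemize}
\item They preserve separation. The set $\iota(u)\setminus\iota(v)$ meets exactly the blocks with $u_i>v_i$, so four points violating weak separation lie in four blocks on which $u-v$ alternates. Conversely, if $\kappa(I)-\kappa(J)$ alternates, we can pick such a point in each of the four blocks.
\item They send a clique into a clique of the same color. For $\iota$ we assume that $B$ is large enough for the center to be in range, and then different centers stay different.
\item When the blocks shrink to the $\omega_i$, the position of $I$ tends to $\pos(\kappa(I))$, because $\sum_i\omega_i=0$.
\end{itemize}

Call $z\in\C$ \emph{generic} if it lies on none of the countably many lines through two different points of $\pos(\Lambda)$.

\begin{lemma}\label{transfer}\
\begin{enumerate}
\item The tiles of different cliques of a collection have disjoint interiors.
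\item Let $z$ be generic and $B$ sufficiently large. For every maximal weakly separated family $\cC$ of $nB$-element subsets of $E$, exactly one tile of the collection $\kappa(\cC)$ contains $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose two tiles share an interior point, and apply $\iota$ to their vertices. If the blocks are small enough, the resulting tiles still overlap, against theorem \ref{ops}(1).

For the second part, take $B$ so large that $z$ is in the interior of the convex hull of the points $B(\omega_i-\omega_j)$. For all sufficiently small blocks, theorem \ref{ops}(2) gives a tile of $\cC$ containing $z$. As $\cC$ has finitely many cliques, one clique works for a sequence of blocks shrinking to the $\omega_i$. In the limit $z$ lies in the convex hull of the positions of a clique of $\kappa(\cC)$. Since $z$ is generic, this hull is a tile with $z$ in its interior. Uniqueness follows from the first part.
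\end{proof}

A finite model only sees part of an infinite collection. Near a given point this is enough.

\begin{lemma}\label{witness}
Let $\cN$ be a collection and $z\in\C$. If $B$ is sufficiently large, then every $u\in\Lambda$ with $|\pos(u)-z|\le4$ that is separated from $\cN_B$ is separated from $\cN$.
\end{lemma}
\begin{proof}
We may assume that $\cN$ contains a point $w$. By lemma \ref{lip} only finitely many $u$ with $|\pos(u)-z|\le4$ are separated from $w$. For each of these that is not separated from all of $\cN$, choose a point of $\cN$ that shows this. Take $B$ such that $\cN_B$ contains $w$ and the chosen points.
\end{proof}

\section{Maximality}

\begin{theorem}\label{cover}
A periodic collection is maximal if and only if its tiles cover the plane.
\end{theorem}
\begin{proof}
{\bf The condition is sufficient.} If the tiles of $\cS$ cover the plane and $u$ is separated from $\cS$, then $u\in\cS$ by lemma \ref{inside}.

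{\bf The condition is necessary.} Let $\cS$ be maximal and let $z$ be generic. Take $B$ as in lemmas \ref{transfer} and \ref{witness}, and extend $\iota(\cS_B)$ to a maximal weakly separated family $\cC$. Let $u$ be a vertex of the tile of $\kappa(\cC)$ that contains $z$. It is separated from $\cS_B\subset\kappa(\cC)$ and $|\pos(u)-z|\le2$, so it is separated from $\cS$. By lemma \ref{small} the set $\cS\cup(u+L)$ is a periodic collection, and so $u\in\cS$.

This holds for every vertex of the tile, and hence $z$ lies in a tile of $\cS$. Generic points are dense and the union of the tiles is closed, so it is the whole plane.
\end{proof}

\section{Noncommutative crepant resolutions}

In this section $\cS$ is a maximal periodic collection. We first turn its tiles into a dimer model.

The tiles cover the plane and have disjoint interiors. By lemma \ref{inside} every point of $\cS$ is a vertex of each tile that contains its position. In particular no vertex lies in the interior of a side, so the tiles meet side to side. The end points $u$ and $u+e_i-e_j$ of a side share exactly one white clique, with center $u-e_j$, and one black clique, with center $u+e_i$. Every side therefore lies between a white and a black tile.

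We orient the white tiles clockwise and the black tiles anticlockwise, which gives every side a well defined direction. If $i$ and $j$ are consecutive among the indices that occur in a tile with center $k$, the corresponding arrow is
\[
k+e_j\longrightarrow k+e_i\quad\text{(white)},\qquad\qquad k-e_i\longrightarrow k-e_j\quad\text{(black)}.
\]
In both cases head minus tail is $e_i-e_j=\partial\one_{[i,j)}$, and we call $[i,j)$ the \emph{label} of the arrow. The labels around a tile form a partition of $\Z/n$. Dividing by $L$ we obtain a dimer model $\cQ_\cS$ on the torus $\C/\pos(L)$, with vertex set $\cS/L$.

\begin{lemma}\label{charge}
The dimer model $\cQ_\cS$ is consistent.
\end{lemma}
\begin{proof}
Give an arrow with label $J$ the charge $2|J|/n$. The charges around a tile add up to $2$. An arrow $a$ is a chord that cuts off an arc of length $\pi\carr_a$ from the circumscribed circle. So the angle of a tile between consecutive arrows $a,b$ equals $\frac\pi2\big((1-\carr_a)+(1-\carr_b)\big)$. At a vertex these angles add up to $2\pi$, and each incident arrow borders two of them. This is the second condition.
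\end{proof}

The tiling is thus an embedding with isoradial cycles in the sense of \cite{Bcons}. To identify the Jacobi algebra we need to know that there are enough arrows.

\begin{lemma}\label{arrow}
Let $u\in\cS$ and $0\neq\alpha\in\N^n$ with $u+\partial\alpha\in\cS$. Then there is an arrow leaving $u$ whose label lies in the support of $\alpha$.
\end{lemma}
\begin{proof}
If the support is $\Z/n$, any arrow will do. Otherwise it is a cyclic interval $[p,q)$, because $\partial\alpha$ is not alternating.

Take an arrow leaving $u$, with label $[i,j)$. The arrow that enters $u$ in the same white tile has a label $[j,h)$, and $j<h<i+n$ because the tile has at least three sides. The black tile of this entering arrow contains the next arrow leaving $u$, and its label starts at $h\equiv h-n$. Turning around $u$ indefinitely in both directions, we get integers $i_s,j_s$ for $s\in\Z$ with
\[
i_{s+1}<i_s<j_s<i_{s+1}+n,
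\]
such that $[i_s,j_s)$ labels a leaving arrow and $I_s=[j_s,i_{s+1}+n)$ labels an entering arrow.

Choose $s$ with $i_{s+1}<p\le i_s$. If $j_s\le q$, then $[i_s,j_s)\subset[p,q)$ and we are done. If not, then
\[
i_{s+1}<p<q<j_s<i_{s+1}+n,
\]
so the support of $\alpha+\one_{I_s}$ has two components. Hence $\partial\alpha+\partial\one_{I_s}$ is alternating. But this is the difference between $u+\partial\alpha$ and the tail of the arrow with label $I_s$, and both of these points lie in $\cS$.
\end{proof}

\begin{theorem}\label{nccr}
For a periodic collection $\cS$, the algebra $\End_R(T_\cS)$ is an NCCR of $R$ if and only if $\cS$ is maximal. In that case it is isomorphic to the Jacobi algebra of $\cQ_\cS$.
\end{theorem}
\begin{proof}
Let $\cS$ be maximal. Send an arrow $u\to v$ with label $J$ to the monomial $x_J=\prod_{i\in J}x_i\in T_{v-u}$. The product around any tile is $x_1\cdots x_n$, so the relations hold and we get a homomorphism
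\[
A_{\cQ_\cS}\to\End_R(T_\cS).
\]

Let $u,v\in\cS$ and let $x^\alpha\in T_{v-u}$. Then $u+\partial\alpha\in\cS$, and lemma \ref{arrow} with induction on $\sum_i\alpha_i$ produces a path from $u$ whose monomial is $x^\alpha$. So the homomorphism is surjective.

If two paths starting at $u$ have the same monomial $x^\alpha$, their lifts to the plane both end at $u+\partial\alpha$, so they are homotopic. Both have $\carr$-degree $\frac2n\sum_i\alpha_i$. By lemma \ref{charge} and theorem \ref{cons} they are equal in $A_{\cQ_\cS}$, so the homomorphism is injective.

It follows that $\End_R(T_\cS)$ has global dimension $3$. It is Cohen-Macaulay by lemma \ref{cm}, and hence an NCCR.

Conversely, suppose that $\End_R(T_\cS)$ is an NCCR and that $u$ belongs to a periodic collection containing $\cS$. As $T_\cS$ is maximal modifying, $T_u\in\add T_\cS$. This means that $1\in\sum_{v\in\cS}T_{u-v}T_{v-u}$, which is only possible if $u-v\in L$ for some $v\in\cS$. So $u\in\cS$.
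\end{proof}

Every periodic collection has a completion, so this proves statement A.

\begin{remark}
The proof does not assume that $P$ has a consistent dimer model. It therefore gives another proof of the existence theorem of \cite{Gu,IU}: start from $R$ and add modules of rank one in any order, as long as the sum stays modifying.
\end{remark}

\section{Mutations}

\begin{definition}
An \emph{octahedron} in $\Lambda$ consists of the six points
\begin{gather*}
u=k+e_a+e_c,\qquad u'=k+e_b+e_d,\\
w_1=k+e_a+e_b,\quad w_2=k+e_b+e_c,\quad w_3=k+e_c+e_d,\quad w_4=k+e_d+e_a,
\end{gather*}
where $a,b,c,d\in\Z/n$ are distinct and in cyclic order and $k\in\Z^n$ has $\sum_ik_i=-2$. We call $u,u'$ its \emph{poles}. They form the only pair among the six points that is not separated.
\end{definition}

\begin{lemma}\label{mut}
Suppose a maximal periodic collection $\cS$ contains $u,w_1,\dots,w_4$. Then
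\[
\mu_u\cS:=\big(\cS\setminus(u+L)\big)\cup(u'+L)
\]
is a maximal periodic collection. The vertex $u$ of $\cQ_\cS$ is 4-valent, and $T_{\mu_u\cS}$ is the mutation of $T_\cS$ at $T_u$ in the sense of \cite{IW}.
\end{lemma}
\begin{proof}
Let $y\in\cS$ with $y\ne u$. For large $B$, apply $\iota$ to $y,u,w_1,\dots,w_4$, extend to a maximal family and perform the square move at $\iota(u)$. Theorem \ref{ops}(3) shows that $u'$ is separated from $y$. By lemma \ref{small}, $\mu_u\cS$ is a periodic collection.

We have $u'=w_{j+2}+(w_j-u)$, with indices modulo $4$. As $u'\notin\cS$, no $w_j$ lies in $u+L$, so all $w_j$ remain in $\mu_u\cS$. Exchanging $u'$ for $u$ in a completion of $\mu_u\cS$ therefore gives a periodic collection that contains $\cS$ and has as many orbits as that completion. Hence $\mu_u\cS$ is maximal.

The triples $u,w_j,w_{j+1}$ lie in four different cliques, alternately black and white. The segment from $\pos(u)$ to $\pos(w_j)$ thus belongs to two tiles, so it is a side of both. These four tiles close up around $u$, which is therefore 4-valent. The entering arrows come from $w_2$ and $w_4$ and have labels $[a,b)$ and $[c,d)$. These are disjoint, so we get an exact sequence
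\[
0\to T_{u'}\xrightarrow{(x_{[c,d)},\,-x_{[a,b)})}T_{w_2}\oplus T_{w_4}\xrightarrow{(x_{[a,b)},\,x_{[c,d)})}T_u .
\]
By theorem \ref{nccr} every map to $T_u$ from another summand of $T_\cS$ is a combination of paths, and so it factors through the last map. Thus $T_{u'}$ is the kernel of a right approximation of $T_u$ by the other summands, which is the definition of the mutation.
\end{proof}

On the dual bipartite graph this operation is known as the spider move or toric Seiberg duality \cite{Bgen,GK}.

\begin{theorem}\label{connected}
Any two completions of a periodic collection $\cN$ are connected by a finite sequence of mutations $\mu_u$ with $u\notin\cN$.
\end{theorem}
\begin{proof}
Call two completions \emph{equivalent} if they are connected in this way. We use descending induction on the number of orbits in $\cN$, which is bounded by lemma \ref{lip}. If $\cN$ is maximal there is nothing to prove, so assume that it is not.

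{\bf The class of a point.} Call $u\in\Lambda$ \emph{free} if it is separated from $\cN$ and does not belong to $\cN$. Then $\cN\cup(u+L)$ is a periodic collection, and by induction all its completions are equivalent. We write $[u]$ for their equivalence class. There are two rules.
\begin{itemize}
\item[(a)] If $u,v$ are free and $u-v=e_i-e_j$, then $[u]=[v]$.
\item[(b)] If all six points of an octahedron are separated from $\cN$, then its poles $u,u'$ are free and $[u]=[u']$.
\end{itemize}
For (a), lemma \ref{small} with $F=\{u,v\}$ gives a completion that contains both points. For (b), neither pole lies in $\cN$, because the other pole is not separated from it. Lemma \ref{small} with $F=\{u,w_1,\dots,w_4\}$ gives a completion $\cS$ that contains these five points. Then $\cS\in[u]$ and $\mu_u\cS\in[u']$.

{\bf The class of a finite family.} Let $\cS$ and $\cS'$ be completions of $\cN$. By theorem \ref{cover} there is a generic point $z$ that lies in no tile of $\cN$. Take $B$ so large that lemma \ref{transfer}(2) and lemma \ref{witness} hold for $z$ and $\cN$, and that the tiles of $\cS$ and $\cS'$ containing $z$ have their vertices in $\cS_B$ and $\cS'_B$.

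Let $\cC$ be any maximal weakly separated family that contains $\iota(\cN_B)$. Let $V(\cC)$ be the vertex set of the tile of $\kappa(\cC)$ containing $z$. By lemma \ref{witness} all points of $V(\cC)$ are separated from $\cN$. By the choice of $z$ they do not all lie in $\cN$. So $V(\cC)$ has a free point, and by (a) all its free points have the same class. We denote this class by $[\cC]$.

{\bf Square moves preserve the class.} Suppose that $\cC'$ arises from $\cC$ by replacing $Kac$ with $Kbd$, and that it also contains $\iota(\cN_B)$.

If two of $a,b,c,d$ lie in the same block, then so do two cyclically consecutive ones, say $a$ and $b$. Then $\kappa(Kac)=\kappa(Kbc)$ and $\kappa(Kbd)=\kappa(Kda)$. Hence $\kappa(\cC)=\kappa(\cC')$ and $[\cC]=[\cC']$.

Otherwise $\kappa$ maps the six sets of the move to an octahedron, with poles $u=\kappa(Kac)$ and $u'=\kappa(Kbd)$. If $u\notin V(\cC)$, then $V(\cC)\subset\kappa(\cC')$. The tile containing $z$ is unique, so $V(\cC)\subset V(\cC')$ and again $[\cC]=[\cC']$. The same holds if $u'\notin V(\cC')$. In the remaining case both poles have positions within distance $2$ of $z$, so all six points have positions within distance $4$. They are separated from $\cN_B$, and hence from $\cN$ by lemma \ref{witness}. Rule (b) gives
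\[
[\cC]=[u]=[u']=[\cC'].
\]

{\bf Conclusion.} Extend $\iota(\cS_B)$ and $\iota(\cS'_B)$ to maximal families $\cC$ and $\cC'$. The tile of $\cS$ containing $z$ has a free vertex, and this vertex lies in $V(\cC)$. So $\cS\in[\cC]$, and likewise $\cS'\in[\cC']$. Both families contain $\iota(\cN_B)$, and by theorem \ref{ops}(4) they are connected by square moves through families that contain it as well. Hence $[\cC]=[\cC']$.
\end{proof}

Together with theorem \ref{nccr} and lemma \ref{mut} this proves statement B.

\begin{remark}
The intermediate collections $\kappa(\cC)$ need not be contained in any periodic collection. The proof only ever makes one tile or one octahedron periodic, and the induction supplies the rest of the dimer model.
\end{remark}

\section{Summary}

We can now add maximality to the list of consistency conditions in \cite{Bcons}.

\begin{theorem}
Let $R$ be the toric Gorenstein ring of a lattice polygon $P$, and let $T=T_\cS$ be a toric modifying module. The following are equivalent:
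\begin{enumerate}
\item No further module of rank one can be added to $T$ while keeping it toric and modifying.
\item The tiles of $\cS$ cover the plane.
\item $\End_R(T)$ is the Jacobi algebra of a consistent dimer model on a torus.
\item $\End_R(T)$ is an NCCR of $R$.
\item $T$ is maximal among modifying modules with summands of arbitrary rank.
\item $T$ has $2\Area(P)$ summands.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems \ref{cover}, \ref{nccr} and \ref{cons} show that (1)--(4) are equivalent. We recalled in section 2 that (4) implies (5), and the last paragraph of the proof of theorem \ref{nccr} shows that (5) implies (1). If $\cS$ is maximal, then $\cQ_\cS$ is a consistent dimer model whose Jacobi algebra has center $R$, so it has $2\Area(P)$ vertices. Conversely, if (6) holds, then $\cS$ has as many orbits as its completions, so it is maximal.
\end{proof}

For modules that are not maximal we have obtained:

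\begin{theorem}
Let $N$ be any toric modifying module over $R$.
\begin{enumerate}
\item $N$ has at most $2\Area(P)$ summands, and they all occur as vertices of one consistent dimer model for $R$. In particular every Cohen-Macaulay module of rank one occurs together with $R$ in a toric NCCR.
\item All toric NCCRs of $R$ that contain $N$ are connected by mutations at 4-valent vertices outside $N$.
\end{enumerate}
\end{theorem}

\end{document}
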